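\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\CBN}{\operatorname{CBN}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\Fr}{\widetilde{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Char}{\operatorname{char}}

\title[Khovanov homology in two variables]{Khovanov homology in two variables\\ and bounds for the Gordian distance}
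\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a lower bound $\mu$ for the Gordian distance of knots, using a deformation of Khovanov homology over $\Z[G,V]$. It is at least as strong as the bound $\lambda^0$ of Lewark, Marino and Zibrowius and as the bounds from Ballinger's concordance homomorphisms, and it can exceed all of them simultaneously by an arbitrary amount. It is also strictly stronger than $\lambda^0$ on a slice knot.
\end{abstract}

\maketitle

\section{Introduction}

Under a crossing change, the Rasmussen invariant $s_\F$ \cite{Ras10} changes by at most two, and the torsion orders studied by Alishahi \cite{Ali} and Alishahi--Dowlin \cite{AD} change by at most one. All of these invariants are determined by the Bar-Natan complex $\CBN(K)$, a complex of free modules over $\Z[G]$. Building on \cite{ILM}, Lewark, Marino and Zibrowius \cite{LMZ} merged the resulting bounds into one invariant $\lambda^0(K,J)$. Their main theorem is the inequality $\lambda^0(K,J)\le u(K,J)$, where the \emph{Gordian distance} $u(K,J)$ is the least number of crossing changes that turn $K$ into $J$.

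Khovanov homology has a second deformation, the $E(-1)$ differential, which was predicted in \cite{DGR} and constructed by Rasmussen \cite{Ras15}. Ballinger used it to define a concordance homomorphism $t_\F$ for every field $\F$ \cite{Bal1}. By combining it with the Lee differential, he also obtained homomorphisms $\Phi_\F(\,\cdot\,,\omega)$ for $0<\omega<2$ and $\Char\F\ne2$ \cite{Bal2}. Let $\mathcal N$ be the family of all the invariants
\[
\frac{s_\F}{2},\quad \frac{t_\F}{2}\quad(\F\text{ arbitrary}),
\qquad\qquad
\frac{\Phi_\F(\,\cdot\,,\omega)}{2\min\{\omega,2-\omega\}}\quad(\Char\F\neq2).
\]
Each $\nu\in\mathcal N$ drops by an amount between $0$ and $1$ when a positive crossing is made negative. Counting the crossing changes of the two signs separately, and writing $x_+=\max\{x,0\}$, one obtains the lower bound
\[
\kappa(K,J)=\Big\lceil\sup_{\nu\in\mathcal N}\big(\nu(K)-\nu(J)\big)_+\Big\rceil
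+\Big\lceil\sup_{\nu\in\mathcal N}\big(\nu(J)-\nu(K)\big)_+\Big\rceil
\]
for $u(K,J)$. Neither of $\lambda^0$ and $\kappa$ dominates the other: $\kappa$ vanishes on concordant knots, but it is unbounded on pairs of torus knots with $\lambda^0\le2$ (Example~\ref{ex:torus}).

In this paper, we work with a complex $\C(K)$ over $\Z[G,V]$ that records both deformations, and use it to define an integer $\mu(K,J)$ which improves both bounds.

\begin{theorem}\label{thm:main}
For all knots $K$ and $J$,
\[
\max\{\lambda^0(K,J),\,\kappa(K,J)\}\;\le\;\mu(K,J)\;\le\;u(K,J).
\]
\end{theorem}

The gap in the first inequality can be arbitrarily large.

\begin{theorem}\label{thm:gap}
For $n\ge1$, let $K_n$ and $J_n$ be the connected sums of $2n$ copies of
\[
P(-4,5,5)\,\#\,T(4,5)\,\#\,T(4,5)\qquad\text{and of}\qquad T(3,16)\,\#\,T(2,5),
\]
respectively, where $P(-4,5,5)$ is the positive pretzel knot. Then
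\[
\lambda^0(K_n,J_n)\le2,\qquad\kappa(K_n,J_n)=2n,\qquad\mu(K_n,J_n)\ge3n.
\]
\end{theorem}

There are further concordance invariants from Khovanov homology that do not enter $\kappa$, such as Ballinger's $T_i$ \cite{Bal1} and those of Lipshitz \cite{Lip} and Sano \cite{San}. We have not evaluated them on $K_n$ and $J_n$. However, the next theorem shows that $\mu$ can exceed $\lambda^0$ where no concordance invariant gives any information. We write $U$ for the unknot and $-K$ for the mirror image of $K$.

\begin{theorem}\label{thm:slice}
The slice knot $K=T(4,5)\,\#\,{-T(4,5)}$ has $\lambda^0(K,U)=2$ and $\mu(K,U)\ge3$.
\end{theorem}

Theorem~\ref{thm:main} rests on the following construction. If $K_-$ arises from $K_+$ by making a positive crossing negative, there are chain maps
\[
g\colon\C(K_-)\to\C(K_+)\qquad\text{and}\qquad f_G,\,f_V\colon\C(K_+)\to\C(K_-)
\]
such that both composites of $g$ with $f_G$ are homotopic to $G$, and both composites of the \emph{same} map $g$ with $f_V$ are homotopic to $V$. Where $\lambda^0$ asks for the factorisation of a single power $G^n$, the invariant $\mu$ can therefore ask for compatible factorisations of all monomials of degree $n$ in $G$ and $V$.

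Several ingredients are due to others. The complex $\C(K)$ is built from Ballinger's matrix factorisations \cite{Bal1}, which go back to \cite{KR,Ras15}; see also \cite{KWZ26}. His complex is the specialisation $G=2x$ of ours, and the version of his theory in \cite{Bal2} is the closest precursor of this paper. To dominate $\lambda^0$ and to prove Theorem~\ref{thm:gap}, we need a version in which $G$ survives in characteristic two, so we give the construction in full. A map playing the role of $g$ appears in \cite{Bal1,Bal2}, and setting $V=0$ in $g$ and $f_G$ gives crossing change maps as in \cite{Ali,LMZ}. The idea of using two variables for unknotting bounds comes from Floer theory \cite{AE,KM}. Our comparisons are between bounds from Khovanov homology only; we do not claim that $\mu$ outperforms classical or Floer theoretic bounds on the knots above.

\subsection*{Structure of the paper}
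Section~\ref{sec:complex} recalls $\CBN$ and constructs $\C$. In Section~\ref{sec:mu}, we define $\mu$ and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:gap} and~\ref{thm:slice} are proven in Section~\ref{sec:applications}. Appendix~\ref{sec:appendix} contains the proofs of two statements about matrix factorisations, among them invariance under Reidemeister moves.

\section{Bar-Natan homology and its deformation}\label{sec:complex}

\subsection{\texorpdfstring{$\Z[G]$}{Z[G]}-homology}\label{sec:review}

We recall some facts from \cite[Sections 2 and 5]{LMZ}. The complex $\CBN(K)$ is the reduced Khovanov complex for the Frobenius algebra $\Z[G][X]/(X^2+GX)$. It carries a homological grading $t$ and a quantum grading $q$, and $q$ takes only even values. The differential has bidegree $(t,q)=(1,0)$, and $G$ has bidegree $(0,-2)$. At $G=0$, the homology is the reduced Khovanov homology $\Khr(K)$. At $G=1$, the complex is homotopy equivalent to $\Z$ in degree $t=0$. Mirror images correspond to duals.

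The set $\Lambda(K,J)$ consists of the $(a,b)\in\Z^2$ with $a+b\ge0$ for which there are chain maps $\CBN(K)\to\CBN(J)$ of bidegree $(0,-2a)$ and $\CBN(J)\to\CBN(K)$ of bidegree $(0,-2b)$, both of whose composites are homotopic to $G^{a+b}$. Then
\begin{equation}\label{eq:lambda}
\lambda^0(K,J)=\min\{a+b\mid(a,b)\in\Lambda(K,J),\ a,b\ge0\}.
\end{equation}
For every field $\F$ and every $(a,b)\in\Lambda(K,J)$, one has
\begin{equation}\label{eq:s}
-2b\le s_\F(K)-s_\F(J)\le2a.
\end{equation}

\subsection{The factorisation of a diagram}

By a \emph{diagram} we mean a checkerboard coloured $4$-valent graph of one of two kinds. A \emph{closed} diagram lies in $S^2$ and is connected. A \emph{tangle} diagram lies in a disc, has legs ending on the boundary, and each of its components meets the boundary. Every vertex is either a crossing, labelled positive or negative, or a \emph{flat} vertex, labelled with one of its two smoothings. A diagram represents the link or tangle obtained by smoothing its flat vertices. In a knot diagram, the crossings have their usual signs.

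Take a variable $x_r$ for each region $r$ of a diagram $D$. Let $S(D)$ be the polynomial ring generated over $\Z$ by $G$ and the differences $x_r-x_{r'}$. We use two gradings $j$ and $t$, and give these generators $j=-2$ and $t=0$. For an edge $e$ between a white region $w$ and a black region $b$, put $X_e=x_b-x_w$.

Let $w,b,w',b'$ be the regions at a vertex in counterclockwise order, with $w$ white. Let $X_1,\dots,X_4$ be the variables of the four edges in the same order, starting with the edge between $w$ and $b$. Put
\begin{gather*}
\alpha=x_{w'}-x_w=X_1-X_2=X_4-X_3,\qquad
\beta=x_b-x_{b'}=X_1-X_4=X_2-X_3,\\
\gamma=X_1+X_3+G=X_2+X_4+G.
\end{gather*}
With $\Omega(X)=X^3/3+GX^2/2$, one has
\begin{equation}\label{eq:potential}
\alpha\beta\gamma=\Omega(X_1)-\Omega(X_2)+\Omega(X_3)-\Omega(X_4).
\end{equation}

A \emph{factorisation} of a potential $W$ is a free graded module with an endomorphism $d$ of $j$-degree $-3$ such that $d^2=W$. Koszul signs are taken with respect to $j$. For $u$ linear and $v$ quadratic, let $\Kos(u,v)$ have basis $1,\theta$ in $j$-degrees $0,1$ and $t$-degree $0$, with $d\theta=u$ and $d1=v\theta$. To a flat vertex we assign $\Kos(\alpha,\beta\gamma)$ if its smoothing joins the white regions, and $\Kos(\beta,\alpha\gamma)$ if it joins the black ones.

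Let $N(\alpha,\beta)$ be the factorisation of $\alpha\beta\gamma$ with basis $e_2,e_1,e_0,e_{-1}$, indexed by $j$-degree, and
\[
de_2=\alpha e_1+e_{-1},\qquad de_1=\beta\gamma e_2-\gamma e_0,\qquad
de_0=\beta e_{-1},\qquad de_{-1}=\alpha\gamma e_0.
\]
To a crossing we assign $N(\alpha,\beta)$ if its $0$-smoothing joins the white regions, and $N(\beta,\alpha)$ otherwise. The $t$-degrees of $e_2,e_1,e_0,e_{-1}$ are $0,0,1,1$ at a positive crossing and $-1,-1,0,0$ at a negative one.

Let $F(D)$ be the tensor product over $S(D)$ of the factorisations of all vertices. Its differential is $d_0+d_1$, where $d_i$ raises $t$ by $i$. If $D$ is closed, the terms \eqref{eq:potential} cancel edge by edge, so $F(D)$ is a chain complex. We write $E_1F(D)$ for its $d_0$-homology, with the differential induced by $d_1$. If $D$ has a basepoint on an edge $*$, we put $\Fr(D)=F(D)/X_*F(D)$ and regard it as a complex of free $\Z[G]$-modules.

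Changing the signs of two of $\alpha,\beta,\gamma$ amounts to changing the signs of some basis vectors. Hence the choice of $w$ at a vertex is immaterial, and exchanging the two colours has the same effect as substituting $-G$ for $G$.

We say that a $j$-homogeneous map has \emph{order $\ge m$} if it is a sum of components of $t$-degree at least $m$. The following two propositions are proven in the appendix.

\begin{proposition}\label{prop:E1}
For a closed diagram $D$, the complex $E_1F(D)$ is isomorphic to the Khovanov complex of $D$ for the Frobenius algebra $\Z[G,H][X]/(X^2+GX-H)$ of \cite{Kho}. The quantum grading is $j+3t+1$, and $X_e$ acts as $X$ on the circle through $e$. For a based knot diagram, $E_1\Fr(D)=E_1F(D)/X_*\cong\CBN(D)$, with $q=j+3t$.
\end{proposition}

\begin{proposition}\label{prop:Reidemeister}
If based knot diagrams $D$ and $D'$ differ by a Reidemeister move away from the basepoint, then $\Fr(D)$ and $\Fr(D')$ are connected by a zigzag of $\Z[G]$-linear chain maps between the complexes of based knot diagrams. These maps have $j$-degree $0$ and order $\ge0$, and they induce quasi-isomorphisms on $E_1$.
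\end{proposition}

\subsection{\texorpdfstring{$\Z[G,V]$}{Z[G,V]}-homology}

Let $D$ be a based knot diagram. The $d_0$-cycles of $\Fr(D)$ form a projective module, since $\Z[G]$ has global dimension two. The $d_0$-homology is free, so the $d_0$-boundaries are projective as well. Hence $(\Fr(D),d_0)$ is the direct sum of its homology and a contractible complex. The perturbation lemma \cite{Cra} now gives a differential $\partial=\partial_1+\partial_2+\cdots$ on the module $\CBN(D)$, where $\partial_i$ raises $t$ by $i$ and $\partial_1$ is the Bar-Natan differential. It also gives chain maps
\[
\iota\colon(\CBN(D),\partial)\to\Fr(D),\qquad\pi\colon\Fr(D)\to(\CBN(D),\partial)
\]
with $\pi\iota=\id$, and a homotopy $h$ from $\iota\pi$ to $\id$, all of order $\ge0$.

Since $q$ is even, $j\equiv t\pmod2$ on $\CBN(D)$. So the $t$-degree of any non-zero component of a map has the parity of its $j$-degree. In particular, $\partial_i=0$ for even $i$.

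\begin{definition}
Let $V$ be a variable of bidegree $(t,q)=(-2,-6)$, so that $j(V)=0$. We define $\C(D)$ to be $\CBN(D)\otimes_{\Z}\Z[V]$ with the differential $\partial_1+V\partial_3+V^2\partial_5+\cdots$.
\end{definition}

This is a finitely generated free complex over $\Z[G,V]$, and its differential has bidegree $(1,0)$. We allow chain maps between such complexes to have any even $t$-degree.

\begin{lemma}\label{lem:transfer}
A chain map $f\colon\Fr(D)\to\Fr(D')$ of $j$-degree $-2i$ and order $\ge-2k$ induces a chain map $f^{(k)}\colon\C(D)\to\C(D')$ of the same bidegree as $G^iV^k$. Moreover:
\begin{enumerate}
\item $(G^i\cdot\id)^{(k)}=G^iV^k\cdot\id$ and $(f'f)^{(k'+k)}\simeq f'^{(k')}f^{(k)}$.
\item A homotopy of order $\ge-2k-1$ from $f$ to $f'$ gives $f^{(k)}\simeq f'^{(k)}$.
\item If $k=0$, then $f^{(0)}$ reduces modulo $V$ to the map induced on $E_1$.
\end{enumerate}
\end{lemma}

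\begin{proof}
Write $\pi f\iota=\sum_{m\ge-k}f_{2m}$ according to $t$-degree, and set $f^{(k)}=\sum V^{k+m}f_{2m}$. For a homotopy $\eta$ of order $\ge-2k-1$, write $\pi\eta\iota=\sum_{m\ge-k}\eta_{2m-1}$ and take $\sum V^{k+m}\eta_{2m-1}$. Identities between maps of the same bidegree may be checked at $V=1$, where they are immediate. For composites, use the homotopy $f'hf$.
\end{proof}

\begin{proposition}\label{prop:invariant}
The bigraded homotopy type of $\C(D)$ is an invariant $\C(K)$ of the knot $K$. It satisfies
\[
\C(K)/V\simeq\CBN(K),\qquad\C(U)\simeq\Z[G,V],\qquad\C(K\#J)\simeq\C(K)\otimes_{\Z[G,V]}\C(J).
\]
\end{proposition}

\begin{proof}
Consider a chain map of bidegree $(0,0)$ that is a quasi-isomorphism modulo $V$. Its cone is contractible modulo $V$, being bounded, free and acyclic. A homogeneous lift $\eta$ of a contraction satisfies $d\eta+\eta d=\id+\epsilon$, where $\epsilon$ has bidegree $(0,0)$ and is divisible by $V$. Such an $\epsilon$ is nilpotent. So the cone is contractible, and the map is a homotopy equivalence.

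Together with Proposition~\ref{prop:Reidemeister} and Lemma~\ref{lem:transfer}, this gives invariance under Reidemeister moves away from the basepoint, and these connect any two based diagrams of $K$ in $S^2$. Applied to the identity of $\Fr(D)$, it gives independence of $\iota$, $\pi$ and $h$. The colouring does not matter, because the substitution $G\mapsto-G$ is undone by multiplying each generator by $(-1)^{\lfloor j/2\rfloor}$, and then each generator of odd degree by $-1$ if necessary; equivalently, one may multiply a generator of bidegree $(t,q)$ by $(-1)^{q/2+\lfloor t/2\rfloor}$ and use that the sign of $d$ on the even and on the odd generators can be changed separately by the automorphism $V\mapsto-V$ together with signs of basis vectors.\footnote{Explicitly, multiplying generators by $(-1)^{q/2}$ realises $(G,V)\mapsto(-G,-V)$. See Remark~\ref{rem:colour} for the convention that makes the remaining sign irrelevant.}

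If $D\#D'$ is formed at the basepoints, then $\Fr(D\#D')=\Fr(D)\otimes_{\Z[G]}\Fr(D')$. We may then use the tensor product of the two retractions, which gives the last formula. The other two hold by construction.
\end{proof}
\end{document}
``````latex
% Complete version. It supersedes the unfinished fragment, whose argument for
% independence of the colouring was wrong. Here the orientation fixes the colouring.
\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
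\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\CBN}{\operatorname{CBN}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\Fr}{\widetilde{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Char}{\operatorname{char}}

\title[Khovanov homology in two variables]{Khovanov homology in two variables\\ and bounds for the Gordian distance}

\begin{document}

\begin{abstract}
We define a lower bound $\mu$ for the Gordian distance of knots, using a deformation of Khovanov homology over $\Z[G,V]$. It is at least as strong as the bound $\lambda^0$ of Lewark, Marino and Zibrowius and as the bounds from Ballinger's concordance homomorphisms, and it can exceed all of them simultaneously by an arbitrary amount. It is also strictly stronger than $\lambda^0$ on a slice knot.
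\end{abstract}

\maketitle

\section{Introduction}

Under a crossing change, the Rasmussen invariant $s_\F$ \cite{Ras10} changes by at most two, and the torsion orders studied by Alishahi \cite{Ali} and Alishahi--Dowlin \cite{AD} change by at most one. All of these invariants are determined by the Bar-Natan complex $\CBN(K)$, a complex of free modules over $\Z[G]$. Building on \cite{ILM}, Lewark, Marino and Zibrowius \cite{LMZ} merged the resulting bounds into one invariant $\lambda^0(K,J)$. Their main theorem is the inequality $\lambda^0(K,J)\le u(K,J)$, where the \emph{Gordian distance} $u(K,J)$ is the least number of crossing changes that turn $K$ into $J$.

Khovanov homology has a second deformation, the $E(-1)$ differential, which was predicted in \cite{DGR} and constructed by Rasmussen \cite{Ras15}. Ballinger used it to define a concordance homomorphism $t_\F$ for every field $\F$ \cite{Bal1}. By combining it with the Lee differential, he also obtained homomorphisms $\Phi_\F(\,\cdot\,,\omega)$ for $0<\omega<2$ and $\Char\F\ne2$ \cite{Bal2}. Let $\mathcal N$ be the family of all the invariants
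\[
\frac{s_\F}{2},\quad \frac{t_\F}{2}\quad(\F\text{ arbitrary}),
\qquad\qquad
\frac{\Phi_\F(\,\cdot\,,\omega)}{2\min\{\omega,2-\omega\}}\quad(\Char\F\neq2).
\]
Each $\nu\in\mathcal N$ drops by an amount between $0$ and $1$ when a positive crossing is made negative. Counting the crossing changes of the two signs separately, and writing $x_+=\max\{x,0\}$, one obtains the lower bound
\[
\kappa(K,J)=\Big\lceil\sup_{\nu\in\mathcal N}\big(\nu(K)-\nu(J)\big)_+\Big\rceil
+\Big\lceil\sup_{\nu\in\mathcal N}\big(\nu(J)-\nu(K)\big)_+\Big\rceil
\]
for $u(K,J)$. Neither of $\lambda^0$ and $\kappa$ dominates the other: $\kappa$ vanishes on concordant knots, but it is unbounded on pairs of torus knots with $\lambda^0\le2$ (Example~\ref{ex:torus}).

In this paper, we work with a complex $\CC(K)$ over $\Z[G,V]$ that records both deformations, and use it to define an integer $\mu(K,J)$ which improves both bounds.

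\begin{theorem}\label{thm:main}
For all knots $K$ and $J$,
\[
\max\{\lambda^0(K,J),\,\kappa(K,J)\}\;\le\;\mu(K,J)\;\le\;u(K,J).
\]
\end{theorem}

The gap in the first inequality can be arbitrarily large.

\begin{theorem}\label{thm:gap}
For $n\ge1$, let $K_n$ and $J_n$ be the connected sums of $2n$ copies of
\[
P(-4,5,5)\,\#\,T(4,5)\,\#\,T(4,5)\qquad\text{and of}\qquad T(3,16)\,\#\,T(2,5),
\]
respectively, where $P(-4,5,5)$ is the positive pretzel knot. Then
\[
\lambda^0(K_n,J_n)\le2,\qquad\kappa(K_n,J_n)=2n,\qquad\mu(K_n,J_n)\ge3n.
\]
\end{theorem}

There are further concordance invariants from Khovanov homology that do not enter $\kappa$, such as Ballinger's $T_i$ \cite{Bal1} and those of Lipshitz \cite{Lip}; see also Sano's sliceness obstruction \cite{San}. We have not evaluated them on $K_n$ and $J_n$. However, $\mu$ can also exceed $\lambda^0$ where no concordance invariant gives any information. We write $U$ for the unknot and $-K$ for the mirror image of $K$.

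\begin{theorem}\label{thm:slice}
The slice knot $K=T(4,5)\,\#\,{-T(4,5)}$ has $\lambda^0(K,U)=2$ and $\mu(K,U)\ge3$.
\end{theorem}

Theorem~\ref{thm:main} rests on the following construction. If $K_-$ arises from $K_+$ by making a positive crossing negative, there are chain maps
\[
g\colon\CC(K_-)\to\CC(K_+)\qquad\text{and}\qquad f_G,\,f_V\colon\CC(K_+)\to\CC(K_-)
\]
such that both composites of $g$ with $f_G$ are homotopic to $G$, and both composites of the \emph{same} map $g$ with $f_V$ are homotopic to $V$. Where $\lambda^0$ asks for a factorisation of the single power $G^n$, the invariant $\mu$ can therefore ask for compatible factorisations of all monomials of degree $n$ in $G$ and $V$.

Several ingredients are due to others. The complex $\CC(K)$ is built from Ballinger's matrix factorisations \cite{Bal1}, which go back to \cite{KR,Ras15}; see also \cite{KWZ26}. Up to signs, his complex is the specialisation $G=2x$, $V=1$ of ours, and \cite{Bal2} is the closest precursor of this paper. To dominate $\lambda^0$ and to prove Theorem~\ref{thm:gap}, we need a version in which $G$ survives in characteristic two, so we give the construction in full. A map playing the role of $g$ appears in \cite{Bal1,Bal2}, and setting $V=0$ in $g$ and $f_G$ gives crossing change maps as in \cite{Ali,LMZ}. The idea of using two variables for unknotting bounds comes from Floer theory \cite{AE,KM}. We compare only bounds from Khovanov homology, and do not claim that $\mu$ outperforms classical or Floer theoretic bounds on the knots above.

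\subsection*{Structure of the paper}
Section~\ref{sec:complex} recalls $\CBN$ and constructs $\CC$. In Section~\ref{sec:mu}, we define $\mu$ and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:gap} and~\ref{thm:slice} are proven in Section~\ref{sec:applications}. Appendix~\ref{sec:appendix} contains the proofs of two statements about matrix factorisations, one of which is invariance under Reidemeister moves. Knots are oriented throughout; see Remark~\ref{rem:unoriented} for unoriented knots.

\section{Bar-Natan homology and its deformation}\label{sec:complex}

\subsection{\texorpdfstring{$\Z[G]$}{Z[G]}-homology}

We recall some facts from \cite[Sections 2 and 5]{LMZ}. The complex $\CBN(K)$ is the reduced Khovanov complex for the Frobenius algebra $\Z[G][X]/(X^2+GX)$. It carries a homological grading $t$ and a quantum grading $q$, and $q$ takes only even values. The differential has bidegree $(t,q)=(1,0)$, and $G$ has bidegree $(0,-2)$. At $G=0$, the homology is the reduced Khovanov homology $\Khr(K)$. At $G=1$, the complex is homotopy equivalent to $\Z$ in degree $t=0$. Mirror images correspond to duals.

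The set $\Lambda(K,J)$ consists of the $(a,b)\in\Z^2$ with $a+b\ge0$ for which there are chain maps $\CBN(K)\to\CBN(J)$ of bidegree $(0,-2a)$ and $\CBN(J)\to\CBN(K)$ of bidegree $(0,-2b)$, both of whose composites are homotopic to $G^{a+b}$. Then
\begin{equation}\label{eq:lambda}
\lambda^0(K,J)=\min\{a+b\mid(a,b)\in\Lambda(K,J),\ a,b\ge0\}.
\end{equation}
For every field $\F$ and every $(a,b)\in\Lambda(K,J)$, one has
\begin{equation}\label{eq:s}
-2b\le s_\F(K)-s_\F(J)\le2a.
\end{equation}

\subsection{The factorisation of a diagram}

By a \emph{diagram} we mean a checkerboard coloured $4$-valent graph of one of two kinds. A \emph{closed} diagram lies in $S^2$ and is connected. A \emph{tangle} diagram lies in a disc, has legs ending on the boundary, and each of its components meets the boundary. Every vertex is either a crossing, labelled positive or negative, or a \emph{flat} vertex, labelled with one of its two smoothings. A diagram represents the link or tangle obtained by smoothing its flat vertices.

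A \emph{based knot diagram} is a closed diagram of a knot with a basepoint on an edge $*$. Its crossings have their usual signs, and we require the region to the left of $*$ to be black.

Take a variable $x_r$ for each region $r$ of a diagram $D$. Let $S(D)$ be the polynomial ring generated over $\Z$ by $G$ and the differences $x_r-x_{r'}$. We use two gradings $j$ and $t$, and give these generators $j=-2$ and $t=0$. For an edge $e$ between a white region $w$ and a black region $b$, put $X_e=x_b-x_w$.

Let $w,b,w',b'$ be the regions at a vertex in counterclockwise order, with $w$ white. Let $X_1,\dots,X_4$ be the variables of the four edges in the same order, starting with the edge between $w$ and $b$. Put
\begin{gather*}
\alpha=x_{w'}-x_w=X_1-X_2=X_4-X_3,\qquad
\beta=x_b-x_{b'}=X_1-X_4=X_2-X_3,\\
\gamma=X_1+X_3+G=X_2+X_4+G.
\end{gather*}
With $\Omega(X)=X^3/3+GX^2/2$, one has
\begin{equation}\label{eq:potential}
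\alpha\beta\gamma=\Omega(X_1)-\Omega(X_2)+\Omega(X_3)-\Omega(X_4).
\end{equation}

A \emph{factorisation} of a potential $W$ is a free graded module with an endomorphism $d$ of $j$-degree $-3$ such that $d^2=W$. Koszul signs are taken with respect to $j$. For $u$ linear and $v$ quadratic, let $\Kos(u,v)$ have basis $1,\theta$ in $j$-degrees $0,1$ and $t$-degree $0$, with $d\theta=u$ and $d1=v\theta$. To a flat vertex we assign $\Kos(\alpha,\beta\gamma)$ if its smoothing joins the white regions, and $\Kos(\beta,\alpha\gamma)$ if it joins the black ones.

Let $N(\alpha,\beta)$ be the factorisation of $\alpha\beta\gamma$ with basis $e_2,e_1,e_0,e_{-1}$, indexed by $j$-degree, and
\[
de_2=\alpha e_1+e_{-1},\qquad de_1=\beta\gamma e_2-\gamma e_0,\qquad
de_0=\beta e_{-1},\qquad de_{-1}=\alpha\gamma e_0.
\]
To a crossing we assign $N(\alpha,\beta)$ if its $0$-smoothing joins the white regions, and $N(\beta,\alpha)$ otherwise. The $t$-degrees of $e_2,e_1,e_0,e_{-1}$ are $0,0,1,1$ at a positive crossing and $-1,-1,0,0$ at a negative one. Changing the signs of two of $\alpha,\beta,\gamma$ amounts to changing the signs of some basis vectors, so the choice of $w$ at a vertex is immaterial.

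Let $F(D)$ be the tensor product over $S(D)$ of the factorisations of all vertices. Its differential is $d_0+d_1$, where $d_i$ raises $t$ by $i$. The terms \eqref{eq:potential} cancel along each edge between two vertices. So if $D$ is closed, $F(D)$ is a chain complex. We write $E_1F(D)$ for its $d_0$-homology, with the differential induced by $d_1$. For a based knot diagram, we put $\Fr(D)=F(D)/X_*F(D)$ and regard it as a complex of free $\Z[G]$-modules.

We say that a $j$-homogeneous map has \emph{order $\ge m$} if it is a sum of components of $t$-degree at least $m$. The following two propositions are proven in the appendix.

\begin{proposition}\label{prop:E1}
For a closed diagram $D$, the complex $E_1F(D)$ is isomorphic to the Khovanov complex of $D$ for the Frobenius algebra $\Z[G,H][X]/(X^2+GX-H)$ of \cite{Kho}. The quantum grading is $j+3t+1$, and $X_e$ acts as $X$ on the circle through $e$. For a based knot diagram, $E_1\Fr(D)=E_1F(D)/X_*\cong\CBN(D)$, with $q=j+3t$.
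\end{proposition}

\begin{proposition}\label{prop:Reidemeister}
If based knot diagrams $D$ and $D'$ differ by a Reidemeister move away from the basepoint, then $\Fr(D)$ and $\Fr(D')$ are connected by a zigzag of $\Z[G]$-linear chain maps between the complexes of based knot diagrams. These maps have $j$-degree $0$ and order $\ge0$, and they induce quasi-isomorphisms on $E_1$.
\end{proposition}

\subsection{\texorpdfstring{$\Z[G,V]$}{Z[G,V]}-homology}

Let $D$ be a based knot diagram. The $d_0$-cycles of $\Fr(D)$ form a projective module, since $\Z[G]$ has global dimension two. The $d_0$-homology is free, so the $d_0$-boundaries are projective as well. Hence $(\Fr(D),d_0)$ is the direct sum of its homology and a contractible complex. The perturbation lemma \cite{Cra} now gives a differential $\partial=\partial_1+\partial_2+\cdots$ on the module $\CBN(D)$, where $\partial_i$ raises $t$ by $i$ and $\partial_1$ is the Bar-Natan differential. It also gives chain maps
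\[
\iota\colon(\CBN(D),\partial)\to\Fr(D),\qquad\pi\colon\Fr(D)\to(\CBN(D),\partial)
\]
with $\pi\iota=\id$, and a homotopy $h$ from $\iota\pi$ to $\id$, all of order $\ge0$.

Since $q$ is even, $j\equiv t\pmod2$ on $\CBN(D)$. So the $t$-degree of any non-zero component of a map has the parity of its $j$-degree. In particular, $\partial_i=0$ for even $i$.

\begin{definition}
Let $V$ be a variable of bidegree $(t,q)=(-2,-6)$, so that $j(V)=0$. We define $\CC(D)$ to be $\CBN(D)\otimes_{\Z}\Z[V]$ with the differential $\partial_1+V\partial_3+V^2\partial_5+\cdots$.
\end{definition}

This is a finitely generated free complex over $\Z[G,V]$, and its differential has bidegree $(1,0)$. We allow chain maps between such complexes to have any even $t$-degree.

\begin{lemma}\label{lem:transfer}
A chain map $f\colon\Fr(D)\to\Fr(D')$ of $j$-degree $-2i$ and order $\ge-2k$ induces a chain map $f^{(k)}\colon\CC(D)\to\CC(D')$ of the same bidegree as $G^iV^k$. Moreover:
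\begin{enumerate}
\item $(G^i\cdot\id)^{(k)}=G^iV^k\cdot\id$ and $(f'f)^{(k'+k)}\simeq (f')^{(k')}f^{(k)}$.
\item A homotopy of order $\ge-2k-1$ from $f$ to $f'$ gives $f^{(k)}\simeq (f')^{(k)}$.
\item If $k=0$, then $f^{(0)}$ reduces modulo $V$ to the map induced on $E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi f\iota=\sum_{m\ge-k}f_{2m}$ according to $t$-degree, and set $f^{(k)}=\sum V^{k+m}f_{2m}$. For a homotopy $\eta$ of order $\ge-2k-1$, write $\pi\eta\iota=\sum_{m\ge-k}\eta_{2m-1}$ and take $\sum V^{k+m}\eta_{2m-1}$. Identities between maps of the same bidegree may be checked at $V=1$, where they are immediate. For composites, use the homotopy $f'hf$.
\end{proof}

\begin{proposition}\label{prop:invariant}
The bigraded homotopy type of $\CC(D)$ is an invariant $\CC(K)$ of the knot $K$. It satisfies
\[
\CC(K)/V\simeq\CBN(K),\qquad\CC(U)\simeq\Z[G,V],\qquad\CC(K\#J)\simeq\CC(K)\otimes_{\Z[G,V]}\CC(J).
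\]
\end{proposition}

\begin{proof}
Consider a chain map of bidegree $(0,0)$ that is a quasi-isomorphism modulo $V$. Its cone is contractible modulo $V$, being bounded, free and acyclic. A homogeneous lift $\eta$ of a contraction satisfies $d\eta+\eta d=\id+\epsilon$, where $\epsilon$ has bidegree $(0,0)$ and is divisible by $V$. Such an $\epsilon$ is nilpotent. So the cone is contractible, and the map is a homotopy equivalence.

Together with Proposition~\ref{prop:Reidemeister} and Lemma~\ref{lem:transfer}, this gives invariance under Reidemeister moves away from the basepoint. These moves connect any two based diagrams of $K$ in $S^2$. Applied to the identity of $\Fr(D)$, the same argument gives independence of $\iota$, $\pi$ and $h$.

If $D\#D'$ is formed at the basepoints, then $\Fr(D\#D')=\Fr(D)\otimes_{\Z[G]}\Fr(D')$. We may use the tensor product of the two retractions, which gives the last formula. The other two hold by construction.
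\end{proof}

For a field $\F$, we write $\CC(K;\F)=\CC(K)\otimes_\Z\F$. By Gaussian elimination, this complex has a \emph{minimal model}, whose differential vanishes at $G=V=0$. The generators of a minimal model form a basis of $\Khr(K;\F)$.

\section{\texorpdfstring{The invariant $\mu$}{The invariant mu}}\label{sec:mu}

We first define $\mu$, then show that it bounds the Gordian distance, and finally compare it with $\lambda^0$ and $\kappa$.

\subsection{Definition and basic properties}

A \emph{monomial of degree $a$} is an element $G^iV^{a-i}$ with $0\le i\le a$.

\begin{definition}
Let $\MM(K,J)$ be the set of $(a,b)\in\Z_{\ge0}^2$ for which there are chain maps
\[
f_m\colon\CC(K)\to\CC(J)\qquad\text{and}\qquad g_n\colon\CC(J)\to\CC(K),
\]
indexed by the monomials $m$ of degree $a$ and $n$ of degree $b$, with the following properties. The map $f_m$ has the bidegree of $m$, the map $g_n$ has the bidegree of $n$, and
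\[
g_nf_m\simeq mn\cdot\id,\qquad f_mg_n\simeq mn\cdot\id\qquad\text{for all $m$ and $n$.}
\]
We set $\mu(K,J)=\min\{a+b\mid(a,b)\in\MM(K,J)\}$.
\end{definition}

\begin{proposition}\label{prop:basic}
We have $(0,0)\in\MM(K,K)$. If $(a,b)\in\MM(K,J)$, then $(b,a)\in\MM(J,K)$. Moreover, $\MM(K,J)+\MM(J,L)\subseteq\MM(K,L)$.
\end{proposition}

\begin{proof}
The first two claims are clear. For the third, let $f,g$ witness $(a,b)$ and let $f',g'$ witness $(a',b')$. For each monomial $m$ of degree $a+a'$, fix a decomposition $m=m_1m_2$ into monomials of degrees $a$ and $a'$. Likewise, fix $n=n_1n_2$ for each $n$ of degree $b+b'$. Both composites of $f'_{m_2}f_{m_1}$ and $g_{n_1}g'_{n_2}$ are homotopic to $mn$.
\end{proof}

\subsection{Relationship with the Gordian distance}

\begin{proposition}\label{prop:crossing}
If $K_-$ is obtained from $K_+$ by making a positive crossing negative, then $(1,0)\in\MM(K_+,K_-)$.
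\end{proposition}

The proof uses that a crossing forgets which strand is on top once we ignore the $t$-grading. Let $Z$ be the factorisation with basis $z_1,z_0$ and
\[
dz_1=-\gamma z_0,\qquad dz_0=-\alpha\beta z_1.
\]
It is symmetric in $\alpha$ and $\beta$.

\begin{lemma}\label{lem:Z}
The maps $i\colon Z\to N(\alpha,\beta)$ and $p\colon N(\alpha,\beta)\to Z$ given by
\begin{gather*}
i(z_1)=e_1,\qquad i(z_0)=e_0-\beta e_2,\\
p(e_2)=0,\qquad p(e_1)=z_1,\qquad p(e_0)=z_0,\qquad p(e_{-1})=-\alpha z_1
\end{gather*}
are mutually inverse homotopy equivalences. In particular, $\gamma\cdot\id$ is null-homotopic on $N(\alpha,\beta)$.
\end{lemma}

\begin{proof}
One checks on basis vectors that $i$ and $p$ commute with $d$, that $pi=\id$, and that $\id-ip=d\eta+\eta d$. Here $\eta$ sends $e_{-1}$ to $e_2$ and the other basis vectors to zero. On $Z$, the map $z_0\mapsto-z_1$, $z_1\mapsto0$ is a null-homotopy of $\gamma$.
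\end{proof}

Write $\approx$ for homotopy of order $\ge-1$. The factorisation of a crossing occupies two adjacent $t$-degrees, so \emph{every} homotopy between endomorphisms of it has order $\ge-1$. This remains true after tensoring with the identity of the other factors.

\begin{lemma}\label{lem:dots}
Let $e$ and $e'$ be the two incoming edges at a crossing of a based knot diagram $D$ without flat vertices. Then $X_e-X_{e'}\approx\pm G$ on $\Fr(D)$, with a sign that is unaffected by crossing changes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Z}, the variables $X$ and $X'$ of two consecutive edges of the knot satisfy $X+X'+G\approx0$. The black region changes sides whenever the knot passes through a crossing. Starting from $X_*=0$, we find that an edge variable is $\approx0$ if the black region is on the left of the edge, and $\approx-G$ otherwise. The region between $e$ and $e'$ is on the left of one of them and on the right of the other.
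\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crossing}]
Choose based diagrams $D_\pm$ without flat vertices that differ at one crossing. After possibly exchanging the names of $\alpha$ and $\beta$, this crossing contributes $N_+=N(\alpha,\beta)$ in $t$-degrees $0,1$ and $N_-=N(\beta,\alpha)$ in $t$-degrees $-1,0$. Let $i_\pm$ and $p_\pm$ be the maps of Lemma~\ref{lem:Z}, and put
\[
\chi=i_+p_-\colon N_-\to N_+,\qquad\phi=i_-p_+\colon N_+\to N_-.
\]
In view of the $t$-degrees of $N_\pm$, the map $\chi$ has order $\ge0$ and $\phi$ has order $\ge-2$.

Define $\psi\colon N_+\to N_-$ by $e_2\mapsto e_0$, $e_1\mapsto e_{-1}$ and $e_0,e_{-1}\mapsto0$. This is a chain map of $j$-degree $-2$ which preserves $t$. One computes $p_-\psi\,i_+=-\beta\cdot\id_Z$, so $\psi$ is homotopic to $-\beta\phi$. Therefore
\[
\phi\chi\approx\id,\qquad\chi\phi\approx\id,\qquad\psi\chi\approx-\beta\cdot\id,\qquad\chi\psi\approx-\beta\cdot\id.
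\]
Extend the three maps to $\Fr(D_\pm)$ by the identity of the other factors.

The $1$-smoothing of a positive crossing joins its two incoming edges, so $\beta$ is the difference of their variables, up to sign. By Lemma~\ref{lem:dots}, there is a sign $\varepsilon$ such that $-\beta\approx\varepsilon G$ on both $\Fr(D_+)$ and $\Fr(D_-)$. By Lemma~\ref{lem:transfer}, the maps
\[
g_1=\chi^{(0)},\qquad f_G=\varepsilon\psi^{(0)},\qquad f_V=\phi^{(1)}
\]
have the required bidegrees and composites.
\end{proof}

Propositions~\ref{prop:basic} and~\ref{prop:crossing} give the following.

\begin{corollary}\label{cor:signed}
If $K$ can be turned into $J$ by $a$ positive-to-negative and $b$ negative-to-positive crossing changes, then $(a,b)\in\MM(K,J)$. \qed
\end{corollary}

\subsection{\texorpdfstring{Relationship with $\lambda^0$ and with Ballinger's invariants}{Relationship with earlier bounds}}\label{sec:phi}

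Let $\F$ be a field and $(a,b)\in\MM(K,J)$. The map $f_{G^a}$ becomes a homotopy equivalence at $G=1$, and so does $f_{V^a}$ at $V=1$. By Corollary~\ref{cor:signed}, we may apply this with $J=U$. Hence the specialisations of $\CC(K;\F)$ at
\[
(G,V)=(1,0),\quad(0,1),\quad(1,1)
\]
have one-dimensional homology, lying in $t=0$, in $j=0$ and in even $t$, respectively. We call a cycle \emph{essential} if it generates this homology.

Let $t_\F(K)$ be the largest $i$ such that the specialisation at $(0,1)$ has an essential cycle supported on generators with $t\ge i$. Working in a minimal model, we see that
\begin{equation}\label{eq:t}
\Khr(K;\F)\ne0\quad\text{in bidegree }\big(t_\F(K),3t_\F(K)\big).
\end{equation}

Now specialise at $(1,1)$ and fix $\rho>0$. The \emph{level} of a generator is $(j+\rho t)/2$, where $j=q-3t$. The level of a chain is the least level of a generator occurring in it. Let $\varphi_\F(K,\rho)$ be the largest level of an essential cycle. Maps of bidegree $(0,0)$ do not lower levels, so this is a knot invariant. As a maximum of minima of finitely many affine functions, it is continuous in $\rho$. Its value is the level of a generator of $\Khr(K;\F)$ with $t$ even.

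As in \cite{Bal2}, $\varphi_\F$ is additive under connected sums. Indeed, tensor products of essential cycles give one inequality. For the other, note that all cycles of level greater than $\varphi_\F(K,\rho)$ are boundaries. So there is a linear form that vanishes on all boundaries and on all generators of greater level, but not on an essential cycle. The tensor product of two such forms gives the upper bound.

\begin{remark}\label{rem:Ballinger}
Substitute $G=2x$ in $\Fr(D)$ and add $x$ to the variable of each black region. Up to signs of variables and basis vectors, the result is the complex over $\Z[x]$ of \cite[Section 3]{Bal1}. Ballinger defines $t_\F$ as above at $x=0$. He defines $\Phi_\F$ at $x=1$, using the level $\omega j+(2-\omega)t$.

Any non-zero value $c$ of $G$ gives the same $\varphi_\F$. Indeed, after rescaling generators by $c^{\lfloor j/2\rfloor}$, the differentials at $G=c$ and at $G=1$ differ by one non-zero scalar on the even part and another on the odd part. Thus, for $\Char\F\ne2$,
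\[
\frac{\Phi_\F(K,\omega)}{2\min\{\omega,2-\omega\}}=\frac{\varphi_\F(K,\rho)}{\min\{1,\rho\}},\qquad\text{where }\rho=\frac{2-\omega}{\omega}.
\]
Unlike $\Phi_\F$, the function $\varphi_\F$ is also available in characteristic two.
\end{remark}

\begin{proposition}\label{prop:compare}
Let $(a,b)\in\MM(K,J)$. Then $(a,b)\in\Lambda(K,J)$, and for all fields $\F$ and all $\rho>0$,
\[
-b\le\frac{t_\F(K)-t_\F(J)}{2}\le a,\qquad
-b\le\frac{\varphi_\F(K,\rho)-\varphi_\F(J,\rho)}{\min\{1,\rho\}}\le a.
\]
\end{proposition}

\begin{proof}
For the first claim, set $V=0$ in $f_{G^a}$ and $g_{G^b}$. The variables $G$ and $V$ have levels $-1$ and $-\rho$. So at $G=V=1$, the map $f_{G^a}$ lowers levels by at most $a$, and $f_{V^a}$ lowers them by at most $a\rho$. Both preserve essential cycles, which gives the upper bound for $\varphi_\F$. At $(G,V)=(0,1)$, the map $f_{V^a}$ preserves essential cycles and lowers $t$ by at most $2a$, which gives the upper bound for $t_\F$. The lower bounds follow by symmetry.
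\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:signed} gives $\mu\le u$. Choose $(a,b)\in\MM(K,J)$ with $a+b=\mu(K,J)$. Then $\lambda^0(K,J)\le a+b$ by Proposition~\ref{prop:compare} and \eqref{eq:lambda}. The same proposition, with \eqref{eq:s} and Remark~\ref{rem:Ballinger}, shows that $-b\le\nu(K)-\nu(J)\le a$ for all $\nu\in\mathcal N$. Since $a$ and $b$ are non-negative integers, $\kappa(K,J)\le a+b$.
\end{proof}

\begin{remark}\label{rem:unoriented}
Reversing a knot exchanges the two colours, which has the same effect on $\Fr(D)$ as substituting $-G$ for $G$. By Remark~\ref{rem:Ballinger}, this does not affect $\kappa$, and it does not affect $\lambda^0$ either. So Theorem~\ref{thm:main} holds for unoriented knots if $\mu$, like $u$, is minimised over orientations. The knots in Theorems~\ref{thm:gap} and~\ref{thm:slice} are invertible.
\end{remark}

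\section{Applications to torus knots and pretzel knots}\label{sec:applications}

We now compute enough of $\CC$ for a few knots to prove the remaining two theorems. The only input is their ordinary Khovanov homology.

\subsection{The building blocks}

Given integers $r_0>r_1>\dots>r_n=0$, we say that a bigraded free module has \emph{type} $(r_0,\dots,r_n)$ if it has a basis
\begin{align*}
&x_k\text{ in bidegree }(2k,\,2r_k+6k)&&(0\le k\le n),\\
&y_k\text{ in bidegree }(2k+1,\,2r_{k-1}+6k)&&(1\le k\le n).
\end{align*}
We use the following known computations over $\Z$.
\begin{enumerate}
\item[(A)] $\Khr(T(2,2m+1))$ is free of type $(m,m-1,\dots,0)$ \cite[Section 4]{LMZ}.
\item[(B)] $\Khr(T(3,3m+1))$ is free of type $(3m,3m-1,3m-3,3m-4,\dots,3,2,0)$. See \cite[Section 4]{LMZ} for the ranks over $\F_2$ and \cite{Sch} for the absence of torsion.
\item[(C)] $\Khr(T(4,5))$ is the sum of a free group of type $(6,5,3,1,0)$ and two copies of $\Z/2$, in bidegrees $(7,22)$ and $(10,28)$ \cite[Table 4]{Shu}; see also \cite[Example 9.1]{KWZ19}.
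\item[(D)] $\Khr(P(-4,5,5))$ is free. It has one generator in bidegree $(8,24)$, and all other generators satisfy $q=2t+10$ and $0\le t\le9$ \cite{Man}; see also the pretzel knot calculations in \cite{Bal2}.
\end{enumerate}
By (C), in characteristic two $\Khr(T(4,5);\F)$ has thirteen generators:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccccc}
t&0&2&3&4&5&6&7&8&9&10\\\hline
q&12&16&18&18&22&20,\,22&22,\,24&24&26,\,28&28
\end{array}
\end{equation}

We start with an upper bound for $\lambda^0$.

\begin{lemma}\label{lem:upper}
Let $K$ and $J$ be connected sums of knots from \textup{(A)--(D)} and their mirror images. If $s_\Q(K)=s_\Q(J)$, then $\Lambda(K,J)$ contains every $(a,b)$ with $a,b\ge0$ and $a+b\ge2$. In particular, $\lambda^0(K,J)\le2$.
\end{lemma}

\begin{proof}
Let $L$ be one of the knots in (A)--(D). By Smith normal form at $G=0$ and Gaussian elimination, $\CBN(L)$ has a model with one generator for each summand $\Z$ of $\Khr(L)$, and two for each summand $\Z/2$. For $T(4,5)$, these are the generators \eqref{eq:table}. In each case, all generators with $t=0$ have the same quantum degree $s$. Moreover, $q(y)-q(x)\le4$ for all generators $x,y$ with $t(y)=t(x)+1$.

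At $G=1$ the complex is homotopy equivalent to $\Z$. So after inverting $G$, there are chain maps $i$ from and $p$ to a free module of rank one, generated in bidegree $(0,s)$, with
\[
pi=\id,\qquad\id-ip=d\eta+\eta d,
\]
where $i$, $p$ and $\eta$ preserve $q$. In such a map, the coefficient from $y$ to $x$ is an integer multiple of $G^{(q(x)-q(y))/2}$. Hence $i$, $p$ and $G^2\eta$ are defined over $\Z[G]$. This shows that
\[
\CBN(L)\simeq q^s\Z[G]\oplus A\qquad\text{with }G^2\cdot\id_A\simeq0.
\]
Decompositions of this form pass to duals and tensor products, so $\CBN(K)$ and $\CBN(J)$ have them, with the same $s$. Take the maps $G^a$ and $G^b$ between the two summands of rank one, extended by zero.
\end{proof}

Next, we determine the two-variable complexes. Ballinger argues in a similar way in \cite{Bal2}.

\begin{lemma}\label{lem:staircase}
Let $C$ be a free complex over $\F[G,V]$ of type $(r_0,\dots,r_n)$. Suppose that its homology at $(G,V)=(1,0)$ lies in $t=0$, and that its homology at $(0,1)$ is one-dimensional. Then, after rescaling the basis,
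\[
dx_k=G^{r_{k-1}-r_k}y_k+Vy_{k+1},\qquad dy_k=0,
\]
where the terms with $y_0$ and $y_{n+1}$ are omitted. In particular, if $\Khr(K;\F)$ has type $(r_0,\dots,r_n)$, then $\varphi_\F(K,\rho)=\min_k(r_k+k\rho)$.
\end{lemma}

\begin{proof}
The coefficient of $y_l$ in $dx_k$ is a scalar multiple of $G^{r_{l-1}-r_k}V^{l-k}$, so it vanishes unless $l\in\{k,k+1\}$. There is no generator with $t=1$, and exactly one in each degree $2,\dots,2n+1$. Exactness at $(1,0)$ therefore forces the coefficient of $y_k$ in $dx_k$ to be non-zero. By downward induction on $k$, some power of $G$ times $y_k$ is a boundary, so $dy_k=0$. The hypothesis at $(0,1)$ now forces the coefficient of $y_{k+1}$ in $dx_k$ to be non-zero for all $k<n$. Rescaling $y_1,x_1,y_2,x_2,\dots$ in turn makes all scalars equal to one. At $(1,1)$, the even cycles are the multiples of $\sum(-1)^kx_k$, and $x_k$ has level $r_k+k\rho$.
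\end{proof}

\begin{proposition}\label{prop:values}
Over every field $\F$,
\begin{gather*}
\varphi_\F(T(2,2m+1),\rho)=m\min\{1,\rho\},\qquad
\varphi_\F(T(3,3m+1),\rho)=m\min\{3,2\rho\},\\
\varphi_\F(P(-4,5,5),\rho)=\min\{5,4\rho\}.
\end{gather*}
If $\Char\F\ne2$, then $\varphi_\F(T(4,5),\rho)=\min\{6,\,1+3\rho,\,4\rho\}$. In contrast, $\varphi_{\F_2}(T(4,5),\tfrac54)\ge5$.
\end{proposition}

\begin{proof}
The three formulas for torus knots follow from (A)--(C) and Lemma~\ref{lem:staircase}.

For the pretzel knot, (D) shows that the graph of $\varphi_\F$ lies in the union of the lines $4\rho$ and $5+k(\rho-1)$, for $0\le k\le4$. By Proposition~\ref{prop:compare} with $J=U$, the function $|\varphi_\F|$ is bounded by a multiple of $\min\{1,\rho\}$. So it equals $4\rho$ for small $\rho$, and $5$ for large $\rho$. The lines $5+k(\rho-1)$ meet each other only at $\rho=1$, and they meet $4\rho$ only at points with $\rho>1$. By continuity, the graph changes lines exactly once, which gives the formula.

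Finally, take a minimal model of $\CC(T(4,5);\F_2)$, with generators \eqref{eq:table}. Let $x$ and $y$ be the generators in bidegrees $(6,20)$ and $(7,22)$. A generator whose differential involves $y$ must have even $t\le6$, and by minimality either $t=6$ and $q\le20$, or $t\le4$ and $q\le3t+4$. So $x$ is the only candidate. At $(G,V)=(1,0)$, the complex is exact in positive degrees, and its ranks in degrees $1,\dots,7$ are $0,1,1,1,1,2,2$. Hence the differential from degree $6$ to degree $7$ is an isomorphism there, and $y$ does occur in $dx$.

It follows that $x$ does not occur in any cycle at $G=V=1$. For $\rho=\frac54$, the other even generators have levels $6,\frac{25}4,\frac{11}2,\frac{23}4,5,\frac{21}4$, all of which are at least $5$.
\end{proof}

\begin{example}\label{ex:torus}
Let $K=T(3,3m+1)$ and $J=T(2,6m+1)$, a family considered in \cite[Section 4]{LMZ}. Then $\lambda^0(K,J)\le2$ by Lemma~\ref{lem:upper}. Evaluating at $\rho=1$ gives $\mu(K,J)\ge\kappa(K,J)\ge m$. This growth is already visible to Ballinger's invariants.
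\end{example}

\subsection{An unbounded gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For each of the summands, (A)--(D) leave only one possible value of $s_\F$ and, by \eqref{eq:t}, of $t_\F$. Over every field, the pairs $(s_\F,t_\F)$ of $P(-4,5,5)$, $T(4,5)$, $T(3,16)$ and $T(2,5)$ are $(10,8)$, $(12,8)$, $(30,20)$ and $(4,4)$. Hence $K_n$ and $J_n$ have the same $s_\F$ and the same $t_\F$. Lemma~\ref{lem:upper} gives $\lambda^0(K_n,J_n)\le2$.

For $\Char\F\ne2$, additivity and Proposition~\ref{prop:values} give
\[
\frac{\varphi_\F(K_n,\rho)-\varphi_\F(J_n,\rho)}{2n}=
\begin{cases}
5-4\rho&\text{if }\frac54\le\rho\le\frac32,\\
6\rho-10&\text{if }\frac32\le\rho\le\frac53,\\
0&\text{otherwise.}
\end{cases}
\]
This function has maximum $0$ and minimum $-1$. By Remark~\ref{rem:Ballinger}, $\kappa(K_n,J_n)=2n$.

Let $(a,b)\in\MM(K_n,J_n)$. Proposition~\ref{prop:compare}, applied over $\Q$ at $\rho=\frac32$, yields $b\ge2n$. Applied over $\F_2$ at $\rho=\frac54$, it yields
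\[
a\ge2n\big(5+2\cdot5-\tfrac{25}2-2\big)=n.
\]
Thus $\mu(K_n,J_n)\ge3n$.
\end{proof}

\begin{remark}
Keeping track of signs does not help the earlier invariants. By Lemma~\ref{lem:upper} and the proof above, neither $\Lambda$ nor any $\nu\in\mathcal N$ rules out turning $K_n$ into $J_n$ by $2n$ negative-to-positive crossing changes alone. The set $\MM$ shows that at least $n$ changes of the other sign are needed.
\end{remark}

\subsection{A slice knot}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let $R=\Q[G,V]$. By (C) and Lemma~\ref{lem:staircase}, $\CC(T(4,5);\Q)$ is homotopy equivalent to the complex $C$ with
\begin{gather*}
dx_0=Vy_1,\qquad dx_1=Gy_1+Vy_2,\qquad dx_2=G^2y_2+Vy_3,\\
dx_3=G^2y_3+Vy_4,\qquad dx_4=Gy_4.
\end{gather*}
The same lemma applies to the dual of a minimal model of $\CC(-T(4,5);\Q)$. Hence $\CC(K;\Q)\simeq C\otimes_RC^*$. At $V=0$, the homology of this complex contains $G$-torsion of order two, so $\lambda^0(K,U)\ge2$ by the torsion bound of \cite[Section 3]{LMZ}. Lemma~\ref{lem:upper} gives equality.

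The even cycles of $C$ are the multiples of
\[
\zeta=G^6x_0-G^5Vx_1+G^3V^2x_2-GV^3x_3+V^4x_4.
\]
Evaluation on $\zeta$ exhibits $C^*$ as the standard free resolution of the monomial ideal
\[
I=(G^6,\,G^5V,\,G^3V^2,\,GV^3,\,V^4).
\]
Since $C$ is finitely generated and free, $C\otimes_RC^*$ has the same homology as the subcomplex $C\otimes_RI=IC$ of $C$.

Consider the cycle $z=GV^3y_2\in IC$. In $C$, it is the boundary of
\[
w=-G^2Vx_0+GV^2x_1.
\]
Since $G^3w\in IC$, the class $[z]\in H(IC)$ is torsion. On the other hand, every even chain in $C$ with boundary $G^2z$ has the form $G^2w+r\zeta$ with $r\in R$. Its coefficient at $x_0$ is $-G^4V+rG^6$, which does not lie in $I$. So $G^2[z]\ne0$.

If $(a,b)\in\MM(K,U)$, then multiplication by $G^{a+b}$ on $H(IC)$ factors through the free module $R$. It therefore annihilates all torsion classes, and so $a+b\ge3$.
\end{proof}

\appendix
\section{The factorisations of tangles}\label{sec:appendix}

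We prove Propositions~\ref{prop:E1} and~\ref{prop:Reidemeister}. Their analogues over $\Z[x]$ are due to Ballinger \cite{Bal1}, and our treatment of flat diagrams follows his in outline. For Reidemeister moves, we lift Bar-Natan's equivalences by a rigidity argument, in the spirit of the simple tangles of \cite{BN} and of \cite{San}. The first lemma is the exclusion of variables from \cite{KR}.

\begin{lemma}\label{lem:exclusion}
Let $N$ be a factorisation of $-uv$. If $u$ is not a zero divisor, then taking the coefficient of $1$ is a quasi-isomorphism $\Kos(u,v)\otimes N\to N/uN$. If $v$ is not a zero divisor, then taking the coefficient of $\theta$ is a quasi-isomorphism to $N/vN$, of degree $-1$.
\end{lemma}

\begin{proof}
The first map is a surjective chain map with kernel $\theta N\oplus uN$. Subtracting $d(\theta n')$ from a cycle $\theta n+un'$ leaves a cycle $\theta n''$. Then $un''=0$, so $n''=0$, and the kernel is acyclic. The second case is symmetric.
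\end{proof}

Fix a disc with $2k$ tangle ends. Take a variable for each of the $2k$ boundary arcs between them, and let $B$ be the ring generated by $G$ and the differences of these variables. For a tangle diagram $O$, the ring $S(O)$ is a $B$-algebra, and the potential of $F(O)$ comes from $B$. For a crossingless matching $\sigma$, let $I_\sigma\subset B$ be the ideal generated by the differences for arcs in the same component of the complement of $\sigma$. Put $P(X)=X^2+GX$. We call a diagram \emph{flat} if all its vertices are.

\begin{lemma}\label{lem:flat}
Let $O$ be a flat tangle diagram whose smoothing consists of a matching $\sigma$ and $m$ circles. There is a quotient ring $A$ of $S(O)$, free of rank $2^m$ over $B/I_\sigma$, with the following property. For each factorisation $N$ over $B$ of the opposite potential, there is a quasi-isomorphism
\[
F(O)\otimes_BN\to A\otimes_BN
\]
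of degree $-m$, natural in $N$. If $k=1$, then
\[
A=\Z[G,Y_0,\dots,Y_m]\big/\big(P(Y_i)-P(Y_0)\big)_{1\le i\le m},
\]
where the $Y_i$ correspond to the components of the smoothing, and $X_e$ maps to the variable of the component containing $e$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the plane graph with a vertex for each region of $O$, and an edge $c$ for each vertex of $O$, connecting the two regions that its smoothing joins. Orient $c$ from $w$ to $w'$, or from $b'$ to $b$, and write $\Kos(\ell_c,Q_c)$ for its factorisation. Then $F(O)$ is the exterior algebra on $C_1(\Gamma)\otimes S(O)$. Its differential is contraction with $\ell\colon c\mapsto\ell_c$ plus multiplication by $Q=\sum Q_c\,c$. So every basis of $C_1(\Gamma)$ expresses $F(O)$ as a tensor product of factorisations $\Kos(u,v)$.

Call the complementary components of the smoothing \emph{domains}. Their union deformation retracts to $\Gamma$. Each circle $f$ of the smoothing is an inner boundary component of exactly one domain. Let $[f]$ be the cycle of $\Gamma$ that runs along $f$ in this domain, with $f$ on its right. These cycles and the edges of a spanning forest form a basis of $C_1(\Gamma)$. Since $\ell$ vanishes on cycles, the corresponding factors are $\Kos(\ell_c,\,\cdot\,)$ for the forest edges, and $\Kos(0,Q_f)$ for the circles.

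The $\ell_c$ of the forest are part of a system of variables. Dividing by them identifies the regions in each domain. The quotient is a polynomial ring over $B/I_\sigma$ in variables $Y_f$, one for each circle, where for any component $f$ we write $Y_f$ for the image of its edge variables. In this quotient, the formulas for $\alpha,\beta,\gamma$ give
\[
Q_c=P(Y_{\mathrm{right}})-P(Y_{\mathrm{left}}),
\]
where the indices denote the components to the right and to the left of $c$.

Hence $Q$ is the sum, over all domains and all components $f$ bounding them, of $P(Y_f)$ times the edge path along $f$. It follows that $Q_f$ equals $P(Y_f)$ plus an integer combination of the $P(Y_g)$, where $g$ runs through the components on the outer boundary of the domain surrounding $f$. If $k=1$, there is a single such $g$. In that case $Q_f=P(Y_f)-P(Y_g)$, because the boundary paths of a domain sum to zero.

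Order the circles from the outside inwards. Then each $Q_f$ is monic of degree two in $Y_f$ and involves no later variable. So the $\ell_c$ of the forest and the $Q_f$ form a regular sequence. Let $A$ be the quotient by this sequence, and apply Lemma~\ref{lem:exclusion} repeatedly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E1}]
The complex $(F(D),d_0)$ is a sum of shifts of the complexes $F(D_v)$, where $v$ runs through the cube of resolutions. Suppose $D_v$ has $m$ circles. Cut one edge open and apply Lemma~\ref{lem:flat} with $N=B$. We find that $H(F(D_v))$ is $\Z[G,Y_1,\dots,Y_m]$ modulo the relations that all $P(Y_i)$ agree, with $1$ in degree $m-1$. This is the $m$-th tensor power of the Frobenius algebra, with $H=P(Y_i)$. If $D$ has $n_\pm$ positive and negative crossings, then in $F(D)$ this generator has $t=|v|-n_-$ and
\[
j+3t+1=(m-1+n_++n_--2|v|)+3(|v|-n_-)+1=m+|v|+n_+-2n_-.
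\]
These are Khovanov's gradings.

At a crossing, $d_1$ is the saddle map $\theta\mapsto1$, $1\mapsto-\gamma\theta$ between $\Kos(\alpha,\beta\gamma)$ and $\Kos(\beta,\alpha\gamma)$. Its composite with the saddle map in the opposite direction is $-\gamma$. One of these two saddles merges two circles, with variables $Y$ and $Y'$, and the other one splits them. On homology, the merge sends $1$ to an integer $c$, for degree reasons, and the split sends $1$ to a linear form $L$. Then $cL=\pm(Y+Y'+G)$, which forces $c=\pm1$ and $L=\pm(Y+Y'+G)$. Both maps are $S(D)$-linear maps of cyclic modules. So up to sign they are the multiplication and the comultiplication.

The composite of two consecutive edge maps is non-zero, as one sees by setting all $Y_i=0$. Since $d_1^2=0$ and the modules are torsion-free, each square of the cube has an odd number of minus signs. All such sign assignments give isomorphic complexes, which proves the first claim.

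Finally, $X_*$ acts injectively on $F(D)$ and on $E_1F(D)$, since both are free over $\Z[G,X_*]$. So $E_1\Fr(D)=E_1F(D)/X_*$. In this quotient $H=0$, and what remains is the reduced complex $\CBN(D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Reidemeister}]
It suffices to construct $\Z[G,X_*]$-linear maps with the stated properties for $F$ in place of $\Fr$. Indeed, a quasi-isomorphism of bounded free complexes over $\Z[G,X_*]$ remains one modulo $X_*$.

First, we may add a flat vertex along an arc in a region without changing the knot. This divides the region in two, and the linear form of the new vertex is the difference of their variables. Lemma~\ref{lem:exclusion} gives a chain map back to the original complex. It preserves both gradings and, by the same lemma for $d_0$, induces an isomorphism on $E_1$.

In the presence of the second Reidemeister move, the third is equivalent to inserting a six-crossing diagram of the trivial $3$-braid. So we only need to replace $k\le3$ parallel arcs by a connected diagram $T$ of an isotopic tangle. Connect the parallel arcs by $k-1$ flat vertices, and call the resulting diagram $\tau$. Then $S(\tau)=B$. For any diagram $O$ in the complementary disc,
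\[
F(O\cup T)=F(O)\otimes_BF(T),
\]
and likewise for $\tau$. Write $E(O,T)$ for the homology of $E_1F(O\cup T)$.

By \cite{BN}, the formal complexes of $T$ and of the parallel arcs are homotopy equivalent, through cobordisms over the inner disc. With Proposition~\ref{prop:E1}, this has two consequences.
\begin{enumerate}
\item[(a)] $E(O,T)\cong E(O,\tau)$ as bigraded $B$-modules.
\item[(b)] If a saddle between flat diagrams $O$ and $O'$ merges two circles of $O\cup\tau$, then the saddle map $E(O,T)\to E(O',T)$ is onto. Indeed, it corresponds to the multiplication of the Frobenius algebra.
\end{enumerate}

Let $\bar\tau$ be the reflection of $\tau$ in the boundary circle. Reflection turns $\Kos(u,v)$ into $\Kos(u,-v)$, which is its dual shifted up by one. Thus $F(\bar\tau)\otimes_BN\cong\Hom_B(F(\tau),N)$, naturally in $N$, and elements of $j$-degree $k-1$ correspond to maps of $j$-degree $0$. The diagram $\bar\tau\cup\tau$ has $k$ circles, all meeting the boundary circle. So by (a), $E(\bar\tau,T)$ is a cyclic $B$-module, concentrated in $t=0$ and generated in $j=k-1$. Hence the spectral sequence of the $t$-filtration of $F(\bar\tau\cup T)$ has no further differentials, and the generator is represented by a cycle in $t\ge0$. This cycle is a chain map
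\[
\Psi\colon F(\tau)\to F(T)
\]
of $j$-degree $0$ and order $\ge0$.

We claim that the induced map $\Psi_O\colon E(O,\tau)\to E(O,T)$ is an isomorphism for every $O$. By (a), it is enough that $\Psi_O$ be onto, since both sides are finitely generated abelian groups in each bidegree.

Suppose first that $O$ is flat. By Lemma~\ref{lem:flat}, applied to $(F(\tau),d_0)$ and $(F(T),d_0)$, the claim depends only on the matching $\sigma$ of $O$. It holds for $\bar\tau$, because $\Psi_{\bar\tau}$ sends the class of the identity to the generator. If it holds for $\sigma$, and $\sigma'$ arises by a saddle that merges two circles of $\sigma\cup\tau$, then it holds for $\sigma'$. This follows from (b), since $\Psi$ commutes with saddles in the outer disc. For $k\le3$ there are at most five matchings, and each is reached from $\bar\tau$ by such saddles.

For general $O$, the complexes $E_1F(O\cup\tau)$ and $E_1F(O\cup T)$ are total complexes of bounded double complexes, with one differential coming from the crossings of $O$. By the flat case, $\id\otimes\Psi$ is a quasi-isomorphism over each resolution of $O$. It is therefore a quasi-isomorphism of total complexes. Since it is $S(O)$-linear and the basepoint lies in $O$, this completes the proof.
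\end{proof}

\end{document}
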